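\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{Notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\varphi}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\Kbar}{{\bar K}}
\newcommand{\hhat}{{\hat h}}
\newcommand{\Adele}{\textsf{\upshape A}}
\newcommand{\Closure}{\textsf{\upshape C}}
\newcommand{\Orbit}{\mathcal{O}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
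\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Trace}{\operatorname{Trace}}
\newcommand{\Step}[1]{\par\smallskip\noindent\emph{#1}\enspace}

\begin{document}

\title[A Density One Local-Global Criterion on $\PP^N$]
{A Density One Local-Global Criterion for Dynamics on $\PP^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field, and let $N\ge1$ and $d\ge2$ with
$(N,d)\ne(1,2)$. We prove that a positive proportion of the morphisms
$\f:\PP^N\to\PP^N$ of degree~$d$ over~$K$ have the following property:
over every finite extension of~$K$, every $\f$-orbit that misses a
finite set~$Z$ still misses~$Z$ modulo a set of primes of density one.
For these maps, the local-global criterion of Silverman and Voloch
therefore holds in all dimensions, and any set of primes of positive
density suffices to test it.
\end{abstract}

\maketitle

\section*{Introduction}

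Hsia and Silverman~\cite{HS} asked when the intersection of an orbit
with a subvariety can be read off from the ad\`elic closure of the
orbit. Silverman and Voloch~\cite{SV} showed that this is always possible
for finite subsets of~$\PP^1$. Their proof rests on primitive divisors,
and so on the fact that a point of~$\PP^1$ has codimension one. In this
note we treat finite subsets of~$\PP^N$ for a positive proportion of
all maps, and we show that almost every prime gives an obstruction. The
main tools are Kummer theory at a single place and Yuan's
equidistribution theorem~\cite{Yuan}.

\begin{Notation}
Let $\f:\PP^N\to\PP^N$ be a morphism of degree $d\ge2$ over a number
field~$L$, and let $\Orbit_\f(P)=\{\f^n(P):n\ge0\}$ be the orbit of
$P\in\PP^N(L)$. For a set~$S$ of places of~$L$, possibly infinite, and
a closed subvariety $Z\subset\PP^N$, put
$Z(\Adele_{L,S})=\prod_{v\notin S}Z(L_v)$. We denote closure in
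$\PP^N(\Adele_{L,S})$ by~$\Closure_S$. The criterion in question is the
equality
\begin{equation}
  \label{eqn:criterion}
  \Orbit_\f(P)\cap Z(L)=
  \Closure_S\bigl(\Orbit_\f(P)\bigr)\cap Z(\Adele_{L,S}).
\end{equation}
Densities of sets of primes are natural densities. We write $D=d^N$ for
the number of points in a general fiber of~$\f$.
\end{Notation}

The theorem of~\cite{SV} is that~\eqref{eqn:criterion} holds when $N=1$
and both $Z$ and~$S$ are finite. We prove the following.

\begin{theorem}
\label{theorem:main}
Let $K$ be a number field, and let $N\ge1$ and $d\ge2$ with
$(N,d)\ne(1,2)$. When ordered by height, a positive proportion of the
morphisms $\f:\PP^N\to\PP^N$ of degree~$d$ over~$K$ have the following
two properties, for every finite extension~$L/K$, every
$P\in\PP^N(L)$, and every finite set $Z\subset\PP^N(L)$.
\begin{itemize}
\item[\upshape(a)]
If $\Orbit_\f(P)\cap Z=\emptyset$, then the reductions of
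$\Orbit_\f(P)$ and~$Z$ modulo~$\gp$ are disjoint for a set of
primes~$\gp$ of~$L$ of density one.
\item[\upshape(b)]
The equality~\eqref{eqn:criterion} holds whenever the primes outside~$S$
have positive upper density.
\end{itemize}
\end{theorem}

The maps are singled out by three conditions, none of which involves
$L$, $P$ or~$Z$.

\begin{theorem}
\label{theorem:criterion}
Let $\f=[F_0,\dots,F_N]$ be a morphism of degree~$d$ over~$K$ with
$D\ge3$. Assume the following.
\begin{itemize}
\item[\upshape(A)]
There is a finite place $v\nmid d$ of~$K$ with
$F_i\equiv x_i^d\pmod v$ for all~$i$.
\item[\upshape(B)]
The geometric monodromy group of~$\f^2$ is the full wreath product
$S_D\wr S_D$.
\item[\upshape(C)]
No irreducible subvariety $Y\subset\PP^N_\Kbar$ with $0<\dim Y<N$ is
periodic for~$\f$.
\end{itemize}
Then $\f$ has properties \textup{(a)} and \textup{(b)} for all $L$, $P$
and~$Z$.
\end{theorem}

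\begin{remark}
The order of the quantifiers matters. If $P$ and~$Z$ are fixed in
advance, with $P\notin Z$, it is easy to find maps for which some prime
is an obstruction: make $P$ a fixed point modulo that prime. Here the map
comes first, and $P$ and~$Z$ may then be chosen to defeat any given
finite set of primes.
\end{remark}

\begin{remark}
For $N=1$, Benedetto, Ghioca, Hutz, Kurlberg, Scanlon and
Tucker~\cite{BGHKST} obtain a positive density of primes in~(a) when at
most one point of~$Z$ has infinite orbit, and Zhang~\cite{Zhang} does so
when $Z$ consists of critical points. Density one was known for certain
families of polynomials and target points; see for
example~\cite{HJM,Jones,Odoni}. In higher dimension, \cite{HS} treats
special subvarieties for power maps and abelian varieties, and
\cite{AKNTVV} treats preperiodic subvarieties for \'etale maps. We know
of no earlier case of~(a), for all $P$ and~$Z$, with $N\ge2$.
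Property~(a) is false for some maps. We expect
that~\eqref{eqn:criterion} holds for all maps when $Z$ and~$S$ are
finite, but we do not prove this.
\end{remark}

In Section~\ref{section:galois} we show that the Galois action along
every backward orbit is eventually large. Condition~(A) supplies one
explicit permutation at each level, and equidistribution supplies all of
its conjugates under the monodromy group. We deduce
Theorem~\ref{theorem:criterion} in Section~\ref{section:localglobal},
and Theorem~\ref{theorem:main} in Section~\ref{section:maps}.
Section~\ref{section:comments} contains examples and a question.

\section{Galois action on backward orbits}
\label{section:galois}

In this section $\f$ satisfies (A) and~(B), and $D\ge3$. We fix an
embedding $\Kbar\subset\CC_v$ and write $\hhat$ for the canonical height
of~$\f$.

\begin{definition}
For a nonperiodic point $z\in\PP^N(\Kbar)$, let $T_z$ be the tree whose
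$n$th level is~$\f^{-n}(z)$. The \emph{children} of a vertex~$w$ are
the points of~$\f^{-1}(w)$. A \emph{branch} is a sequence
$\xi=(\xi_n)_{n\ge0}$ with $\xi_0=z$ and $\f(\xi_{n+1})=\xi_n$.

Let $y$ be a vertex, and let $H_n\subset\Gal(\Kbar/K)$ be the subgroup
fixing $\f^{-n}(y)$ pointwise. We call $y$ \emph{large} if the following
hold for all $n\ge0$ and all $w\in\f^{-n}(y)$.
\begin{itemize}
\item[(i)]
The vertex $w$ has $D$ children, and $H_n$ is $2$-transitive on them.
\item[(ii)]
If $w'\in\f^{-n}(y)$ is a different vertex with $\f(w')=\f(w)$, then
some element of~$H_n$ fixes every child of~$w'$ and moves a child
of~$w$.
\end{itemize}
\end{definition}

\begin{proposition}
\label{prop:large}
Suppose that $z\in\PP^N(K)$ lies on no periodic subvariety other
than~$\PP^N$; in particular, $z$ is not periodic. Then every branch
of~$T_z$ passes through a large vertex.
\end{proposition}

We begin by comparing $\f$ with the power map, in the spirit of Ingram's
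use of Kummer theory for polynomials~\cite{Ingram}. Write
\begin{equation}
  \label{eqn:F}
  F_i=x_i^d+\sum_{|a|=d}c_{i,a}x^a,
\end{equation}
and choose $0<\rho<1$ with $|c_{i,a}|_v\le\rho$ for all $i$ and~$a$. Let
$\Omega\supset\CC_v$ be a complete algebraically closed valued field,
with maximal ideal~$\mathfrak m$. Put
\[
  R=\bigl\{w\in\PP^N(\Omega): \min_i|w_i|>\rho\max_i|w_i|\bigr\}.
\]
This set lies in the torus $(\Omega^*)^N$. We write $[w]$ for the class
of~$w$ in $(\Omega^*)^N/(1+\mathfrak m)^N$. Since $v\nmid d$, the
$d^n$-torsion subgroup of this quotient is~$\mu_{d^n}^N$.

\begin{lemma}
\label{lemma:kummer}
Let $w\in R$ and $n\ge1$. Then $\f^{-n}(w)\subset R$, and
$x\mapsto[x]$ is a bijection from $\f^{-n}(w)$ to the set of $d^n$th
roots of~$[w]$.
\end{lemma}

\begin{proof}
It suffices to take $n=1$. Scale so that $\max|w_i|=1$, choose $u_i$
with $u_i^d=w_i$, and put $x_i=u_is_i$. The equations $F_i(x)=w_i$
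become
\[
  s_i^d+\sum_a(c_{i,a}u^a/w_i)s^a=1,
\]
and they reduce to $s_i^d=1$. By Hensel's lemma there is a solution with
all $s_i\equiv1$. This is a preimage $x\in R$ with $[x]=[u]$. Varying
$u$ gives $D$ preimages in distinct classes, so there are no others.
\end{proof}

Fix a compatible system of primitive $d^n$th roots of
unity~$\zeta_{d^n}$. Let $\Lambda=(\ZZ/d^2\ZZ)^N$, and let
$W\cong S_D\wr S_D$ be the group of permutations of~$\Lambda$ that
preserve the relation of congruence modulo~$d$. It contains the
translations.

\begin{definition}
A \emph{marking} of a point~$w$ is a bijection $a\mapsto x_a$ from
$\Lambda$ to~$\f^{-2}(w)$ such that $\f(x_a)=\f(x_b)$ if and only if
$a\equiv b\pmod d$. It is \emph{standard} if $w\in R$ and
$[x_a]=\zeta_{d^2}^{\,a}[x_0]$ for all $a\in\Lambda$.
\end{definition}

Every point outside the branch locus of~$\f^2$ has markings, and $W$
permutes them simply transitively. By Lemma~\ref{lemma:kummer}, every
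point of~$R$ has a standard marking.

A sequence of points is \emph{generic} if each proper closed subvariety
contains only finitely many of its terms. Every Zariski dense sequence
of algebraic points of~$\PP^N$ has a generic subsequence. We need the
following case of the equidistribution theorem for small points.

\begin{theorem}
\label{theorem:yuan}
\textup{(Yuan \cite[Theorem~3.1]{Yuan})}\enspace
Let $X$ be a geometrically irreducible projective variety over a number
field $L\supset K$, and let $\pi:X\to\PP^N$ be finite and surjective. If
$(x_n)$ is a generic sequence in~$X(\Kbar)$ with
$\hhat(\pi(x_n))\to0$, then the $\Gal(\Kbar/L)$-orbits of the~$x_n$ are
equidistributed in the Berkovich space $X^{\rm an}_{\CC_v}$. The limit is
the probability measure~$\mu$ proportional to
$c_1(\pi^*\overline{\mathcal L})_v^N$, where $\overline{\mathcal L}$ is
$\mathcal O(1)$ with the canonical metric of~$\f$.
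\end{theorem}

Equidistribution has been applied to backward orbits before, in order to
decide when they generate abelian extensions~\cite{AP,JSX}. We apply it
on the variety of markings.

\begin{lemma}
\label{lemma:standard}
Let $L/K$ be finite, and let $(w_n)$ be a generic sequence in
$\PP^N(\Kbar)$ with $\hhat(w_n)\to0$. For all sufficiently large~$n$,
every marking of~$w_n$ has a $\Gal(\Kbar/L)$-conjugate that is standard.
\end{lemma}

\begin{proof}
Let $X\subset(\PP^N)^\Lambda$ be the closure of the variety of all
markings, and let $\pi(x)=\f^2(x_0)$. The map~$\pi$ is finite, and $X$ is
geometrically irreducible by~(B). The standard markings form an open
subset $\Sigma$ of $X^{\rm an}_{\CC_v}$, since they are defined by strict
inequalities.

As $\f$ has good reduction at~$v$, the measure $\pi_*\mu$ is the Dirac
mass at the Gauss point. That point satisfies the inequality
defining~$R$, so every point above it has a $W$-translate in~$\Sigma$.
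The measure~$\mu$ is $W$-invariant because $\pi$ is. Hence
$\mu(\Sigma)>0$. Now choose any marking of each~$w_n$, for $n$ large.
These form a generic sequence in~$X$, so by Theorem~\ref{theorem:yuan}
their Galois orbits eventually meet~$\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:large}$]
Let $\xi$ be a branch. Its points are distinct, and
$\hhat(\xi_n)\to0$. The Zariski closure~$Y$ of $\{\xi_n:n\ge m\}$ is
independent of~$m$ for large~$m$. Thus $\f(Y)=Y$, so $\f$ permutes the
components of~$Y$, and $z\in Y$. Hence $Y=\PP^N$.

Largeness is preserved by $\Gal(\Kbar/K)$, so we are free to
replace~$\xi$ by a conjugate. By Lemma~\ref{lemma:standard} we may then
assume that some point of~$\xi$ lies in~$R$. We discard the earlier
points and renumber, so that $\xi_0\in R$. Levels will be counted
from~$\xi_0$.

\Step{Step 1: A translation at each level.}
Choose $\s$ in the decomposition group at~$v$ that fixes~$\xi_0$ and
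acts on the residue field by $x\mapsto x^q$, where $q>1$ and
$q\equiv1\pmod{d^2}$. By Lemma~\ref{lemma:kummer}, the branches
of~$T_{\xi_0}$ form a torsor under
$\varprojlim\mu_{d^n}^N=\ZZ_d^N$, where
$\ZZ_d=\varprojlim\ZZ/d^n\ZZ$. The element~$\s$ acts on this torsor by
an affine map with linear part~$q$, so it fixes at most one branch. By
Northcott's theorem, $\xi$ has infinitely many conjugates
over~$K(\xi_0)$. We may therefore assume that $\s\xi\ne\xi$.

Take $\xi$ as the origin of the torsor. The vertices of level~$n$ are
then the classes modulo~$d^n$, and $\s(a)=qa+b$ with $b\ne0$. Thus
\[
  \s^m(a)=a+\frac{q^m-1}{q-1}\bigl((q-1)a+b\bigr),
\]
and $(q^m-1)/(q-1)$ has the same valuation as~$m$ at each prime
dividing~$d$. Choose a prime $\ell\mid d$ such that $\beta=\ord_\ell(b)$
is finite. Put $\lambda=\ord_\ell(d)$, and fix $n_1$ with
$\lambda n_1\ge\beta$. For $n\ge n_1$, choose $m\ge1$ with
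\[
  \ord_\ell(m)=\lambda(n+1)-1-\beta
\]
and divisible by the prime-to-$\ell$ part of~$d^{n+2}$. Then
$\tau_n=\s^m$ satisfies
\[
  \tau_n(a)\equiv a+d^nt_n\pmod{d^{n+2}}
  \qquad\text{for all $a\in d^{n_1}\ZZ_d^N$,}
\]
where $t_n\in\Lambda$ has order $\ell^{\lambda+1}$ and its reduction
modulo~$d$ has order~$\ell$.

Let $T$ be the subtree rooted at~$\xi_{n_1}$, and let
$G=\Gal(\Kbar/K(\xi_{n_1}))$. We have shown that $\tau_n$ fixes every
vertex of~$T$ of level~$n$, so that $\tau_n\in G$, and that
\begin{equation}
  \label{eqn:translation}
  \tau_n(x_a)=x_{a+t_n}
\end{equation}
for every standard marking~$x$ of every such vertex.

\Step{Step 2: Conjugates of the translation.}
Let $E_n$ be the normal closure of~$\tau_n$ in~$G$; it fixes level~$n$
of~$T$. Let $Q_n$ be the normal closure of the translation~$t_n$ in~$W$.
Take a vertex~$w$ of~$T$ of level~$n$, and use a marking to identify
$\f^{-2}(w)$ with~$\Lambda$. By~\eqref{eqn:translation}, every
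$G$-conjugate of~$\tau_n$ acts there as a $W$-conjugate of~$t_n$.

Call $w$ \emph{good} if each of its markings has a standard
$G$-conjugate. This property is $G$-invariant. If $x$ is a marking of~$w$
and $gx$ is standard, then $g^{-1}\tau_ng(x_a)=x_{a+t_n}$. So at a good
vertex every $W$-conjugate of~$t_n$ occurs, and $E_n$ induces exactly the
group~$Q_n$. In particular $E_n$ induces a nontrivial normal subgroup
of~$S_D$ on the children of a good vertex, and is transitive on them.

\Step{Step 3: The vertex $\xi_n$ is good for all sufficiently
large~$n$.}
By Lemma~\ref{lemma:standard}, the~$\xi_n$ that are not good are not
Zariski dense. So they lie on a hypersurface~$V$, which we may take to be
defined over~$K$. Fix $j$ with $d^j>\deg V$.

Suppose that $\xi_{n-j},\dots,\xi_{n-1}$ are good. By Step~2, all points
of $\f^{-j}(\xi_{n-j})$ are conjugate to~$\xi_n$. This fiber is a reduced
complete intersection of $N$ forms of degree~$d^j$. These forms generate
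its homogeneous ideal, so the fiber is not contained in~$V$. Hence
$\xi_n\notin V$, and $\xi_n$ is good.

It thus suffices to find $j$ consecutive good vertices on~$\xi$. If there
were none, then every $\xi_n$ with $n\ge n_1$ would lie in
$V\cup\f(V)\cup\dots\cup\f^{j-1}(V)$, contrary to Zariski density. This
completes the step. By Step~2 again, there is an $n_2\ge n_1$ such that
every vertex of~$T_{\xi_{n_2}}$ is conjugate to a point of~$\xi$ and is
good.

\Step{Step 4: The vertex $\xi_{n_2+1}$ is large.}
Let $u$ be a good vertex of level~$n$, and write $Q=Q_n$ and $t=t_n$. Let
$S_D^D\subset W$ be the subgroup preserving each \emph{block}, that is,
each congruence class modulo~$d$. We claim that there is a subgroup
$Q_0\subset S_D^D$ that is normal in~$W$, is $2$-transitive on each
block, and is induced on $\f^{-2}(u)$ by elements of~$G$ fixing all of
level $n+1$ of~$T$.

If $D\ge5$, let $Q_0$ be the normal closure of the nontrivial
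translation~$\ell t$. It is induced by products of conjugates
of~$\tau_n^\ell$, and these fix level~$n+1$. On each block it acts as a
nontrivial normal subgroup of~$S_D$, which contains~$A_D$.

If $D$ is $3$ or~$4$, let $Q_0=[Q,Q]$. On the children of any vertex of
level~$n$, the group~$E_n$ acts through $A_3$ or the Klein four-group.
These are abelian, so $[E_n,E_n]$ fixes level $n+1$, and it
induces~$Q_0$. Let $s$ be any permutation supported on one block~$B$.
Then $c=tst^{-1}s^{-1}\in Q$ is supported on $B\cup tB$ and acts
as~$s^{-1}$ on~$B$. Choose $g\in Q$ with $gB\ne B,tB$. The element
$gcg^{-1}c^{-1}\in Q_0$ acts on~$gB$ as $gs^{-1}g^{-1}$. Hence $Q_0$
induces all of~$S_D$ on one block, and by normality on each block.

This proves the claim. Taking commutators with permutations of a given
block, we see that $Q_0$ contains a nontrivial element supported on that
block. Letting $u$ run over $T_{\xi_{n_2}}$ gives (i) and~(ii)
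for~$\xi_{n_2+1}$.
\end{proof}

\section{Local-global dynamics on $\PP^N$ over number fields}
\label{section:localglobal}

We now prove Theorem~\ref{theorem:criterion}. The passage from Galois
groups to densities goes back to Odoni~\cite{Odoni}, and the use of a
martingale is due to Jones; see~\cite{Jones}.

\begin{lemma}
\label{lemma:null}
If $y$ is large, then the elements of $H_0=\Gal(\Kbar/K(y))$ that fix a
branch of~$T_y$ form a set of Haar measure zero.
\end{lemma}

\begin{proof}
For $w\in\f^{-n}(y)$, let $V_w$ be the space of complex functions with
sum zero on the children of~$w$. By~(i) it is a nontrivial irreducible
representation of~$H_n$.

We show by induction on~$n$ that these representations are pairwise
nonisomorphic. For vertices with the same parent this is~(ii). Suppose
that $V_w\cong V_{w'}$, where $w$ and~$w'$ have different parents $u$
and~$u'$. Since $V_u\not\cong V_{u'}$, the group $H_{n-1}$ is transitive
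on $\f^{-1}(u)\times\f^{-1}(u')$. So one of its elements fixes~$w$ and
takes $w'$ to a different child $w''$ of~$u'$. This element
normalizes~$H_n$, so $V_{w''}\cong V_w\cong V_{w'}$, contradicting~(ii).

Let $M_n(\s)$ be the number of points of $\f^{-n}(y)$ fixed by
$\s\in H_0$. For $g\in H_n$ we have
\[
  M_{n+1}(\s g)=M_n(\s)+
  \sum_{\substack{w\in\f^{-n}(y)\\ \s w=w}}\Trace(\s g\mid V_w).
\]
By Schur orthogonality, the summands are orthonormal functions of~$g$
with mean zero. So on the coset $\s H_n$, the mean and the variance
of~$M_{n+1}$ are both equal to~$M_n(\s)$.

Thus $(M_n)$ is a nonnegative integer-valued martingale, and it is almost
surely eventually constant. On a coset of~$H_n$ where $M_n=r\ge1$, we
have $|M_{n+1}-r|\le Dr$, so the value of the variance shows that
$M_{n+1}\ne r$ with probability at least $1/(D^2r)$. This bound does not
depend on~$n$. Therefore the eventual value is almost surely~$0$.
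\end{proof}

\begin{proof}[Proof of Theorem~$\ref{theorem:criterion}$]
Note that (A), (B) and~(C) persist over finite extensions of~$K$.

(a)\enspace
First let $Z'\subset\PP^N(\Kbar)$ be a finite $\Gal(\Kbar/L)$-stable set
of nonperiodic points that is disjoint from $\Orbit_\f(P)$. Let
$B_n\subset\Gal(\Kbar/L)$ be the set of elements that fix a point of
$\f^{-n}(Z')$. These sets decrease. An element of their intersection
fixes a branch of~$T_z$ for some $z\in Z'$. By~(C),
Proposition~\ref{prop:large} applies to~$z$ over the field~$L(z)$, so
this branch passes through a large vertex. There are countably many
vertices, and Lemma~\ref{lemma:null} shows that $\bigcap B_n$ has measure
zero.

Given $\e>0$, fix $n$ such that $B_n$ has measure less than~$\e$. Discard
the finitely many primes~$\gp$ of~$L$ for which one of the following
occurs: $\f$ has bad reduction; $\gp$ ramifies in $L(\f^{-n}(Z'))$; two
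points of $\f^{-n}(Z')$ have the same reduction; or some $\f^m(P)$ with
$m<n$ has the same reduction as a point of~$Z'$. Suppose that the orbit
meets~$Z'$ modulo one of the remaining primes, at the point~$\f^m(P)$.
Then $m\ge n$. Since $\f^n$ is finite and flat over the local ring
at~$\gp$, the point $\f^{m-n}(P)$ has the same reduction as some point of
$\f^{-n}(Z')$. That point is therefore fixed by Frobenius. By the
Chebotarev density theorem, such primes have upper density less
than~$\e$. Hence the primes modulo which the orbit meets~$Z'$ have
density zero.

Now let $Z$ be as in~(a). Let $C$ be the union of the cycles of the
periodic points in~$Z$; it is disjoint from the orbit. The preceding
argument applies to
\[
  Z'=\bigl(Z\cup\f^{-1}(C)\bigr)\smallsetminus C.
\]
For all but finitely many~$\gp$, the point~$P$ does not lie in~$C$
modulo~$\gp$. If its orbit enters~$C$ modulo such a prime of good
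reduction, then one step before the first entry it lies in~$Z'$
modulo~$\gp$. This proves~(a).

(b)\enspace
A finite orbit is closed, so assume that the orbit is infinite. Choose
$m$ so that the orbit of $P'=\f^m(P)$ misses~$Z$. By~(a), it misses~$Z$
modulo some prime outside~$S$. Hence $\Closure_S(\Orbit_\f(P'))$ is
disjoint from $Z(\Adele_{L,S})$. The only other points of
$\Closure_S(\Orbit_\f(P))$ are $P,\dots,\f^{m-1}(P)$,
and~\eqref{eqn:criterion} follows.
\end{proof}

\section{Maps that satisfy the hypotheses}
\label{section:maps}

In this section we deduce Theorem~\ref{theorem:main} from
Theorem~\ref{theorem:criterion}.

\begin{proposition}
\label{prop:monodromy}
Condition \textup{(B)} holds on a nonempty Zariski open subset of the
space of morphisms of degree~$d$.
\end{proposition}

\begin{proof}
Condition~(B) says that the variety of markings is geometrically
irreducible, which is a constructible condition on~$\f$. So it is enough
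to prove it for one complex map whose coefficients are algebraically
independent over~$\QQ$.

We use two facts from the proof of the uniform position theorem
\cite[III.1]{ACGH}. For an irreducible projective curve in characteristic
zero that is not a line, the monodromy group of the general hyperplane
section is the full symmetric group; and some hyperplane is simply
tangent at one point and transverse elsewhere. Apply these to the
$d$-uple embedding of a smooth intersection of $N-1$ hypersurfaces of
degree~$d$. We find that the intersection of $N$ generic hypersurfaces of
degree~$d$ has Galois group~$S_D$. We also find a morphism~$g$ of
degree~$d$ whose fiber over $y=[1,0,\dots,0]$ has exactly $D-1$ points.

Take an unramified fiber $g^{-1}(w)=\{x_1,\dots,x_D\}$. Choose
$\alpha\in\PGL_{N+1}(\CC)$ such that $\alpha^{-1}(x_1)=y$ and no other
$\alpha^{-1}(x_i)$ lies in the branch locus of~$g$. Then the fiber of
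$(\alpha\circ g)^2$ over~$\alpha(w)$ has exactly $D^2-1$ points. If $\f$
is close to $\alpha\circ g$, then $\f^2$ has a critical point close to
the double point of this fiber, and the fiber through it again has
$D^2-1$ points. Take such a~$\f$ with algebraically independent
coefficients, and let $\Gamma_n$ be the geometric monodromy group
of~$\f^n$.

The local monodromy at this fiber gives a transposition in~$\Gamma_2$,
which must be supported in one block. The stabilizer of a block acts on
that block as~$\Gamma_1$, so $\Gamma_1$ contains a transposition. Also
$\Gamma_1$ is normal in the arithmetic monodromy group of~$\f$ over the
field generated by its coefficients. That group is~$S_D$, as the fiber
over $[1,0,\dots,0]$ shows. Hence $\Gamma_1=S_D$. The conjugates of the
transposition in~$\Gamma_2$ now generate~$S_D^D$, and so
$\Gamma_2=S_D\wr S_D$.
\end{proof}

Fakhruddin~\cite{Fakhruddin} proved~(C) for the generic map. His result
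excludes countably many subvarieties of the parameter space, so it does
not by itself give maps over~$K$. We use the following explicit condition
instead. To the pairs $(i,a)$ in~\eqref{eqn:F} assign distinct powers of
two~$\e_{i,a}$, in such a way that all pairs with $a_i>0$ receive smaller
numbers than all pairs with $a_i=0$. Let $\e$ be the largest of these
numbers, and fix an integer $m>(N+1)\e$. From now on $v$ also denotes the
normalized additive valuation.

\begin{proposition}
\label{prop:subvarieties}
Suppose that $v\nmid d$ and that $v(c_{i,a})=m+\e_{i,a}$ for all $i$
and~$a$. Then $\f$ satisfies \textup{(A)} and \textup{(C)}.
\end{proposition}

We will show that a periodic subvariety of the reduction cannot be lifted
even to first order. The obstruction is a functional equation of Mahler
type.

\begin{lemma}
\label{lemma:mahler}
Let $k=\bar\FF_p$, let $q\ge2$ be prime to~$p$, and let $\psi$ be a
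$k$-automorphism of an algebraic closure of $k(t)=k(t_1,\dots,t_r)$ with
$\psi(t_i)=t_i^q$. Let $c\in k^*$, and let $H$ be a Laurent polynomial
over~$k$ in which no monomial $t^{qb}$ with $b\ne0$ occurs. If
$\psi(u)-cu=H(t)$, then $u\in k$.
\end{lemma}

\begin{proof}
Suppose that $H$ is constant. The map $u\mapsto cu+H$ has finite order,
so $\psi^n(u)=u$ for some $n\ge1$. Then $\psi^n$ fixes the coefficients
of the minimal polynomial of~$u$ over~$k(t)$. Comparing degrees shows
that they are constant, so $u\in k$.

Suppose instead that a monomial $t^b\ne1$ occurs in~$H$. Choose a real
valuation~$\nu$ of the algebraic closure such that the $\nu(t_i)$ are
linearly independent over~$\QQ$ and $\nu(t^b)<0$. Let $\gamma$ be the
least of the finitely many values $\nu'(u)$, where $\nu'$ runs over the
extensions of $\nu|_{k(t)}$. If $\nu'$ is such an extension, then so is
$q^n\nu'\circ\psi^{-n}$. Hence $\nu'(\psi^{-n}u)\ge\gamma/q^n$.

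Write $t^{b/q^j}=\psi^{-j}(t^b)$. These elements are separable
over~$k(t)$, of unbounded degree. So some automorphism~$\s$ over $k(t,u)$
moves some $t^{b/q^{j_0}}$. Iterating the equation gives
\[
  u=\sum_{j=1}^nc^{j-1}H(t^{1/q^j})+c^n\psi^{-n}(u).
\]
The hypothesis on~$H$ implies that the nonconstant monomials in the sum
have distinct valuations, and $\s$ multiplies each of them by a root of
unity. Apply $\s-1$. For $n\ge j_0$, the sum then has valuation at most
$\nu(t^b)/q^{j_0}<0$, while the last term has valuation at least
$\gamma/q^n$. For large~$n$ these cannot cancel, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:subvarieties}$]
Condition~(A) is clear. Suppose that $\f^n(Y)=Y$, where $Y$ is
irreducible of dimension~$r$ and $0<r<N$. Let $\Fcal=\CC_v(Y)$, let
$x\in Y(\Fcal)$ be the generic point, and let $\psi=(\f^n)^*$ be the
induced endomorphism of~$\Fcal$. Let $k$ be the residue field of~$\CC_v$.
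Bars will denote reductions.

Let $\Vcal$ be the set of extensions of~$v$ to~$\Fcal$ for which $\bar x$
has transcendence degree~$r$ over~$k$. Choose a linear projection
$Y\to\PP^r$ whose center misses~$Y$ modulo~$v$. Then $\Vcal$ is the set
of extensions of the Gauss valuation of $\CC_v(\PP^r)$, so it is finite
and nonempty. Since $\f$ reduces to the power map, a valuation~$\nu$ lies
in~$\Vcal$ if and only if $\nu\circ\psi$ does. So
$\nu\mapsto\nu\circ\psi$ maps $\Vcal$ onto itself, and is a bijection.
Replacing $n$ by a multiple, we obtain a valuation in~$\Vcal$, again
written~$v$, such that $v\circ\psi=v$ and such that $v$ is the only
extension to~$\Fcal$ of its restriction to~$\psi(\Fcal)$. Extend it to an
algebraic closure of~$\Fcal$, and write $O(e)$ for any element of
valuation at least~$e$. Put $q=d^n$.

Let $J=\{i:\bar x_i\ne0\}$. After permuting the coordinates we may assume
that $0\in J$, and we normalize all points to have $0$th coordinate~$1$.
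Put $x^{(j)}=\f^j(x)$. Let $m'$ be the least value of $v(c_{i,a})$ with
$a_i=0$, so that $m<m'<2m$. For $i\notin J$, formula~\eqref{eqn:F} gives
\[
  v\bigl(x_i^{(j+1)}\bigr)\ge
  \min\bigl\{d\,v(x_i^{(j)}),\ m+v(x_i^{(j)}),\ m'\bigr\}.
\]
These valuations are positive and periodic in~$j$. It follows that
\begin{equation}
  \label{eqn:small}
  x_i^{(j)}=O(m')\qquad\text{for all $i\notin J$ and all $j\ge0$.}
\end{equation}
We write $\sum'_a$ for a sum over the exponents~$a$ supported on~$J$. As
$\#J\ge r+1$, there are two cases.

\Step{Case A: $\#J=r+1$.}
Since $[\Fcal:\psi(\Fcal)]=q^r>1$, some $y=x^{(j)}$ with $j<n$ has a
conjugate $y'\ne y$ over $\CC_v(w)$, where $w=\f(y)$. By the uniqueness
of~$v$, the coordinates of~$y'$ have the same valuations as those of~$y$.
The $\bar y_i$ with $i\in J\smallsetminus\{0\}$ are algebraically
independent over~$k$.

For $i\in J$, both $y_i^d$ and $y_i'^d$ equal $w_i+O(m)$. So
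$y_i'=\zeta_iy_i+O(m)$ with $\zeta_i^d=1$. Since $r<N$, there is an
$i\notin J$. For it we have $w_i=\sum'_ac_{i,a}y^a+O(2m)$, and likewise
with~$y'$. Thus
\[
  \sideset{}{'}\sum_ac_{i,a}(\zeta^a-1)y^a=O(2m).
\]
As $v(c_{i,a})<2m$, this forces every $\zeta^a$ to be~$1$. Hence
$\bar y'=\bar y$.

Let $e=\min_iv(y_i-y_i')$. For every~$i$ we have
\begin{equation}
  \label{eqn:difference}
  F_i(y)-F_i(y')=w_i\bigl(F_0(y)-F_0(y')\bigr)=w_i\,O(m+e).
\end{equation}
For $i\in J$ this gives $y_i-y_i'=O(m+e)$. So the minimum~$e$ is attained
at some $i\notin J$. For this~$i$ write $F_i=x_i\Phi+\Psi$, where $\Psi$
does not involve the $i$th variable. The coefficients of~$\Psi$
are~$O(m')$, and so are $y_i'$ and~$w_i$.
Therefore~\eqref{eqn:difference} gives
$(y_i-y_i')\Phi(y)=O(m'+e)$, that is, $\Phi(y)=O(m')$. But up to
$O(m')$, the value $\Phi(y)$ is a nonzero polynomial in the coordinates
indexed by~$J$, whose coefficients are $c_{i,a}$ with $a_i=1$. These have
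valuation less than~$m'$. By algebraic independence, $v(\Phi(y))<m'$, a
contradiction.

\Step{Case B: $\#J>r+1$.}
Let $V$ be the locus of~$\bar x$ over~$k$ in the torus with coordinates
indexed by $J\smallsetminus\{0\}$. The $q^j$th power map takes $V$ onto
itself. It is separable, and by the projection formula on the projective
closure its degree on~$V$ is~$q^{jr}$. Looking at the generic fiber, we
see that $V$ is stabilized by $q^{jr}$ points of order dividing~$q^j$.
This holds for all~$j$, so the stabilizer has dimension~$r$, and $V$ is a
coset of a subtorus.

Consider the monomials $\chi=\prod_{i\in J}x_i^{\kappa_i}$ with
$\sum\kappa_i=0$. Those with $\bar\chi\in k$ form a nonzero saturated
subgroup~$\mathcal M$ of corank~$r$. Choose a basis $t_1,\dots,t_r$ of a
complement. The $\bar t_i$ are a transcendence basis for the residue
field of~$\Fcal$, and $\psi(\bar t_i)=\bar t_i^{\,q}$. So
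Lemma~\ref{lemma:mahler} applies to this residue field. For any
monomial~$\chi$, formulas \eqref{eqn:F} and~\eqref{eqn:small} give
\begin{equation}
  \label{eqn:linear}
  \psi(\chi)=\chi^q\Bigl(1+\sum_{j=0}^{n-1}d^{n-1-j}h(x^{(j)})+O(2m)\Bigr),
\end{equation}
where $h(y)=\sum_{i\in J}\sum'_a\kappa_ic_{i,a}y^a/y_i^d$.

We will use the fact that every $u\in\Fcal\smallsetminus\CC_v$ can be
written as
\begin{equation}
  \label{eqn:center}
  u=\alpha+\beta u'\quad
  \text{with $\alpha,\beta\in\CC_v$, $v(u')=0$, $\bar u'\notin k$.}
\end{equation}
Indeed, a count of transcendence degrees shows that the residue field of
$\CC_v(u)$ is transcendental over~$k$. Take a rational function of~$u$
with nonconstant reduction, split it into linear factors, and scale each
factor to have valuation~$0$. One of them serves as~$u'$.

Let $\chi\in\mathcal M$. We first show that $\chi$ is a constant
plus~$O(m)$. Otherwise $\chi=\alpha+\beta u'$ as in~\eqref{eqn:center},
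with $v(\alpha)=0<v(\beta)<m$. Then~\eqref{eqn:linear} shows that
$\psi(\bar u')-q\bar\alpha^{q-1}\bar u'$ is constant, contrary to
Lemma~\ref{lemma:mahler}. Consequently there are units
$\omega_i\in\CC_v$ and vectors $b_i\in\ZZ^r$, not all equal, such that
\[
  x_i^{(j)}=(\omega_it^{b_i})^{d^j}+O(m)\qquad\text{for $i\in J$.}
\]
For $i\in J$ and $a$ supported on~$J$, call
$b_{i,a}=\sum_la_lb_l-db_i$ the \emph{weight} of the pair~$(i,a)$. Sort
the pairs of nonzero weight into \emph{classes}, putting two pairs
together if their weights differ by a factor in~$d^\ZZ$.

Write $\chi=\omega(1+u)$ with $\omega\in\CC_v$ and $u=O(m)$.
Then~\eqref{eqn:linear} becomes
\begin{equation}
  \label{eqn:cohomological}
  \psi(u)-qu=H(t)+O(2m).
\end{equation}
Here $H$ is a constant plus one term for each pair $(i,a)$ and each
$0\le j<n$, namely a unit of~$\CC_v$ times
$\kappa_ic_{i,a}t^{d^jb_{i,a}}$. If $c=O(m)$, then subtracting $ct^b$
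from~$u$ replaces a term $ct^{qb}$ of~$H$ by~$qct^b$. By doing this
repeatedly, we arrange that no monomial $t^{qb}$ with $b\ne0$ occurs
in~$H$. Each resulting nonconstant monomial belongs to one class, and it
receives a contribution from each pair in that class for exactly one
value of~$j$. So its coefficient has the form
\begin{equation}
  \label{eqn:coefficient}
  \sum_{(i,a)\text{ in the class}}(\text{unit})\cdot\kappa_ic_{i,a}.
\end{equation}
Each of these coefficients is~$O(2m)$. For otherwise $u\notin\CC_v$, and
on writing $u=\alpha+\beta u'$ as in~\eqref{eqn:center} we would have
$v(\beta)<2m$. Absorbing $\alpha$ into the constant term,
dividing~\eqref{eqn:cohomological} by~$\beta$ and reducing would then
contradict Lemma~\ref{lemma:mahler}.

Call $v(\kappa_ic_{i,a})$ the \emph{size} of $(i,a)$. We conclude
from~\eqref{eqn:coefficient} that
\begin{equation}
  \label{eqn:tie}
  \text{if the least size in a class is less than $2m$, it occurs twice.}
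\end{equation}
If $b_i=b_{i'}$ for some $i\ne i'$, take $\chi=x_i/x_{i'}$. The finite
sizes are then distinct and less than~$2m$, and some pair $(i,a)$ has
nonzero weight. This contradicts~\eqref{eqn:tie}.

So the $b_i$ are distinct. Since $\mathcal M$ is saturated, we can
choose~$\chi$ with some $v(\kappa_i)=0$. List the numbers $v(\kappa_i)$
in increasing order, and stop at the first gap exceeding~$\e$. This gives
a nonempty set $I\subset J$ such that $v(\kappa_i)\le N\e$ and
$v(\kappa_{i'})>v(\kappa_i)+\e$ for all $i\in I$ and
$i'\in J\smallsetminus I$. Consider a class containing a pair $(i,a)$
with $i\in I$. Its least size is less than~$2m$, and is attained only by
pairs with first entry in~$I$. By~\eqref{eqn:tie} the class contains
pairs $(i,a)$ and $(i',a')$ with
\begin{equation}
  \label{eqn:edge}
  v(\kappa_i)+\e_{i,a}=v(\kappa_{i'})+\e_{i',a'},
  \qquad i,i'\in I,\quad i\ne i'.
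\end{equation}
For each such class, draw one edge joining $i$ and~$i'$.

There are at least $\#I$ such classes. This is clear if $\#I=1$.
Otherwise choose an injective linear form $\theta:\ZZ^r\to\RR$, and list
$I=\{i_0,\dots,i_s\}$ so that $\theta(b_{i_0})<\dots<\theta(b_{i_s})$.
Put $\delta=\theta(b_{i_s}-b_{i_0})$. The vectors
$b_{i_s}+b_{i_l}-2b_{i_0}$ with $0\le l<s$ are weights of pairs
$(i_0,a)$. Their $\theta$-values are distinct and lie in
$[\delta,2\delta)$, so they give $s$ different classes. The vector
$b_{i_0}-b_{i_s}$ is the weight of a pair $(i_s,a)$ and has negative
$\theta$-value, so it gives one more.

Our graph on~$I$ therefore contains a cycle, possibly of length two. Add
the equations~\eqref{eqn:edge} around it. The $v(\kappa_i)$ cancel, and
two disjoint nonempty sets of the numbers~$\e_{i,a}$ have the same sum.
This is impossible for distinct powers of two.
\end{proof}

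\begin{proof}[Proof of Theorem~$\ref{theorem:main}$]
The morphisms of degree~$d$ form a Zariski open subset of a projective
space~$\PP^M$. Fix a finite place $v\nmid d$. By
Proposition~\ref{prop:subvarieties}, conditions (A) and~(C) hold for the
$K$-points of a nonempty open subset of~$\PP^M(K_v)$. By
Proposition~\ref{prop:monodromy}, condition~(B) holds off a proper
Zariski closed set. Hence all three hold for the $K$-points of some
nonempty compact open set $U_v\subset\PP^M(K_v)$.

For any finite set of places, the points of $\PP^M(K)$ ordered by height
are equidistributed in $\prod\PP^M(K_v)$, with respect to a product of
local measures of full support~\cite{Peyre}. So a positive proportion of
them lie in~$U_v$, and Theorem~\ref{theorem:criterion} applies to these.
\end{proof}

\section{Comments and a question}
\label{section:comments}

\begin{remark}
For $N=1$, condition~(C) is empty. Take $\f(x)=x^3+2x$, which
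satisfies~(A) at the prime~$2$. Its finite critical points are $\pm c$,
where $c^2=-2/3$. The four finite critical values $\pm\frac43c$ and
$\pm\frac{88}{81}c$ of~$\f^2$ are distinct. So $\f$ has monodromy
group~$S_3$ and $\f^2$ has a fiber with eight points, which gives~(B) as
in Proposition~\ref{prop:monodromy}. Thus (a) holds for this map over
every number field.

By contrast, $\f(x)=x^3+2$ satisfies (A) and~(C) but permutes~$\FF_p$
whenever $p\equiv2\pmod3$. The orbit of~$2$ misses~$0$, and yet it
contains~$0$ modulo all of these primes; compare the example
in~\cite{BGHKST}. So condition~(B) cannot simply be omitted.
\end{remark}

\begin{remark}
Over~$\QQ$ the proportion that our proof gives is small. However, the set
$U_v$ may be imposed at any finite place $v\nmid d$, and the conditions
at different places are independent. Fix a prime $p\nmid d$. If $K$ has
$s$ places with $K_v=\QQ_p$, then the proportion in
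Theorem~\ref{theorem:main} is at least $1-(1-c)^s$, where $c>0$ depends
only on $N$, $d$ and~$p$. This tends to~$1$ as $s\to\infty$.
\end{remark}

\begin{remark}
Let $\f$ be as in Theorem~\ref{theorem:criterion}, and let
$z\in\PP^N(L)$ be nonperiodic. By Proposition~\ref{prop:large} and
compactness, there are finitely many large vertices such that every
branch of~$T_z$ passes through one of them. By~(i), the Galois group is
transitive on each level of the tree rooted at a large vertex. Hence the
number of Galois orbits on $\f^{-n}(z)$ is bounded independently of~$n$.
So these maps are eventually stable, in the sense of Jones and
Levy~\cite{JL}, at every nonperiodic algebraic point.
\end{remark}

\begin{remark}
We leave open whether~\eqref{eqn:criterion} holds for every morphism
of~$\PP^N$ of degree at least two, with $Z$ and~$S$ finite. Our argument
needs~(A) in order to produce a nontrivial permutation at every level,
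and we have no substitute for it in general. A test case is the following
question. For $N\ge2$, must a point that is periodic modulo all but
finitely many primes be periodic? For the maps of
Theorem~\ref{theorem:criterion}, property~(a) with $P=\f(z)$ and
$Z=\{z\}$ shows that it is enough for~$z$ to be periodic modulo a set of
primes of positive upper density.
\end{remark}

\end{document}
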